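\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\one}{\mathbf 1}
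\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\title[Generators of Witt and Brauer kernels]{Generators of Witt and Brauer kernels of finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $L/F$ be a finite separable extension, with $\operatorname{char}F\ne2$. In degree at most four the kernel of $W(F)\to W(L)$ is generated by Pfister forms. We prove that this fails in every degree $N\ge8$ divisible by four, and already for towers of three quadratic extensions. If a power of two $m\ge4$ is a proper divisor of $N$, the 2-torsion of the relative Brauer group need not be generated by classes of index less than $m$. For multiquadratic extensions of degree $2^n\ge16$, the second homology of Tignol's complex need not be generated by classes of index at most $n/2$. We determine the degrees in which quaternion algebras always generate the 2-torsion of the relative Brauer group, both for separable and for multiquadratic extensions.
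\end{abstract}
\maketitle

\section{Introduction}
A quadratic form that becomes hyperbolic over an extension of degree at most four is Witt equivalent to a sum of multiples of Pfister forms that do so as well. Are Pfister forms enough for every finite extension? We prove that they are not, starting in degree eight. The obstruction lies in the Brauer group, where much more is true: the algebras of exponent two split by a given extension cannot in general be assembled from algebras of smaller index split by it. Even for multiquadratic extensions, no bound on the index of the generators holds in all degrees.

All fields have characteristic different from two. For an \'etale algebra $L$ over a field $F$ put
\[
 W(L/F)=\ker\bigl(W(F)\to W(L)\bigr),\qquad
 \Br_2(L/F)=\ker\bigl({}_2\Br(F)\to\Br(L)\bigr).
\]
We call these the Witt kernel and the Brauer kernel. If $L$ is defined over a subfield $k$ of $F$, we write $L_F=L\otimes_kF$. Brauer classes are written additively, $\pf a=\langle1,-a\rangle$, and $e_2:I^2F\to{}_2\Br(F)$ is the Clifford invariant. As in \cite{ELW79}, a \emph{Pfister ideal} is an ideal of $W(F)$ generated by Pfister forms.

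The Witt kernel of an extension of odd degree is zero by Springer's theorem. For quadratic extensions it is generated by a one-fold Pfister form, and for biquadratic extensions by two such forms, by Elman, Lam and Wadsworth \cite{ELW77}. One-fold forms do not suffice for triquadratic extensions \cite{ELTW}. Lam, Leep and Tignol \cite{LLT} determined the kernel for towers of two quadratic extensions. Sivatski \cite{Siv10} proved that the kernel of every quartic extension is generated by one-fold and two-fold Pfister forms. Hoffmann and Sobiech \cite{HS} survey these results and observe that little is known in higher even degree.

\begin{theorem}\label{thm:witt}
Let $L/k$ be a separable field extension of degree $N\ge8$, with $4\mid N$, whose normal closure has Galois group $S_N$ or $A_N$. There is a $k$-torus with function field $F$ such that $W(L_F/F)$ is not a Pfister ideal.

The same holds for $L=K(\sqrt a,\sqrt b)$, where $K/k$ is quadratic and $a,b\in K^\times$ and their conjugates are four independent square classes of $K$.
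\end{theorem}
Since $F/k$ is regular, $L_F$ is a field of the same degree over $F$. For example, one may take $k=\Q$ and $L=\Q(i,\sqrt{2+i},\sqrt{3+2i})$. The Brauer kernel admits a quantitative statement.

\begin{theorem}\label{thm:brauer}
Let $m\ge4$ be a power of two and a proper divisor of $N$. Let $L/k$ be a separable field extension of degree $N$ whose normal closure has Galois group $S_N$ or $A_N$. There is a $k$-torus with function field $F$ such that $\Br_2(L_F/F)$ is not generated by its elements of index less than $m$.
\end{theorem}
The index of a class in $\Br_2(L_F/F)$ divides the largest power of two dividing $N$. Thus, if $4\mid N$ and $N$ is not a power of two, generators of the largest possible index are needed.

For a multiquadratic extension $L/F$, let $\Dec(L/F)$ be the group generated by the symbols $(d,x)$ with $d,x\in F^\times$ and $d$ a square in $L$. The second homology of Tignol's complex \cite{Tig81,STW} is
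\[
 N_2(L/F)=\Br_2(L/F)/\Dec(L/F).
\]
In degree eight the homology is governed by quaternion algebras. Every class in $N_2(L/F)$ is represented by one; see Proposition~\ref{prop:three}. Sivatski \cite{Siv27} describes the first homology through the intersection of the Brauer kernels of two biquadratic extensions with a common quadratic subfield. Xu \cite{Xu} expresses the part of it killed by the function field of a quadric through the splitting subfields of one quaternion algebra. For the second homology, quaternion algebras cease to suffice in the next degree.

\begin{theorem}\label{thm:multi}
Let $L/k$ be any multiquadratic extension of degree $2^n$, with $n\ge4$. There is a $k$-torus with function field $F$ such that $\Br_2(L_F/F)$ is not generated by its elements of index at most $n/2$. In particular, their images do not generate $N_2(L_F/F)$.
\end{theorem}

\begin{corollary}\label{cor:degrees}
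Fix a degree $N$.
\begin{enumerate}
\item The group $\Br_2(L/F)$ is generated by quaternion algebras for every separable field extension $L/F$ of degree $N$ if and only if $4\nmid N$ or $N=4$.
\item If $N$ is a power of two, it is so generated for every multiquadratic extension of degree $N$ if and only if $N\le8$.
\end{enumerate}
\end{corollary}

The proofs compare two estimates of essential dimension. A class of small index split by $L$ descends to a field of small transcendence degree. This alone says nothing about sums of such classes, since the number of terms is unbounded. To handle sums we map the Brauer kernel onto the first cohomology of a flasque torus $S$ whose 2-adic endomorphism ring is local. Over the field of a generic $S$-torsor, every class is a constant plus the image of that torsor under an endomorphism. A sum can therefore be generic only if one of its terms is generic.

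We use the theory of flasque tori of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, and the formula of L\"otscher, MacDonald, Meyer and Reichstein \cite{LMMR} for the essential dimension of a torus. The closest earlier work in method is that of Merkurjev \cite{Mer} and of Baek and Merkurjev \cite{BM}. They apply that formula to tori classifying relative Brauer groups, in order to bound the essential dimension of central simple algebras. The count in Section~\ref{sec:multi} is a flasque counterpart of the one in \cite{BM}.

Section~\ref{sec:generic} treats sums of torsors, and Section~\ref{sec:criterion} reduces the theorems to an inequality for lattices. The inequality is proved in Section~\ref{sec:two} for a pair of multiquadratic extensions and in Section~\ref{sec:multi} for a single one. Section~\ref{sec:sharp} deals with the small degrees. We do not decide whether Witt kernels are Pfister ideals for multiquadratic extensions, or in degrees congruent to two modulo four; see Remark~\ref{rem:open}.

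\section*{AI Declaration}
The arguments and the text of this paper were produced by an AI system. No computer calculation was used.

\section{Generic torsors under flasque tori}\label{sec:generic}
Let $k$ be a field with separable closure $k_s$. Let $\mathcal F$ be a functor on field extensions of $k$, and let $\eta\in\mathcal F(F)$. The essential dimension $\ed_k(\eta)$ is the least transcendence degree over $k$ of an intermediate field from which $\eta$ comes. A morphism of functors does not increase it. For a torus $S$, the supremum over all classes of the functor $H^1(-,S)$ is denoted by $\ed_k(S)$.

Let $S$ be a $k$-torus split by a Galois extension whose group $\Gamma$ is a finite 2-group, and let $\widehat S$ be its character lattice. The groups $H^1(F,S)$ are killed by $|\Gamma|$. The torus is \emph{flasque} if $H^1(H,\Hom(\widehat S,\Z))=0$ for every subgroup $H\subseteq\Gamma$. Equivalently, $\Ext^1_\Gamma(\widehat S,P)=0$ for every permutation lattice $P$.

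Write $\Z_2$ for the 2-adic integers. For a $\Z_2[\Gamma]$-lattice $Y$, let $\rho(Y)$ be the least cardinality of a $\Gamma$-set admitting an equivariant map to $Y$ whose image spans $Y$ over $\Z_2$. Put
\[
 e(Y)=\rho(Y)-\rank Y.
\]

Choose a surjection from a permutation $\Gamma$-lattice onto $\widehat S$. It gives an exact sequence of tori
\begin{equation}\label{eq:resolution}
 1\longrightarrow S\longrightarrow R\longrightarrow T\longrightarrow1
\end{equation}
with $R$ quasi-trivial. Let $K=k(T)$, and let $\xi\in H^1(K,S)$ be the class of the generic fibre. We use three known results.
\begin{enumerate}
\item[(a)] The class $\xi$ is versal, since $R$ is open in a linear representation of $S$. Hence $\ed_k(\xi)=\ed_k(S)$; see \cite[Section 6]{BF}.
\item[(b)] Over a 2-closure of $k$, the essential dimension of $S$ is the least rank of the kernel of a surjection from a permutation lattice onto $\widehat S\otimes\Z_{(2)}$; the lattices are over $\Z_{(2)}$ and are acted on by the splitting group of $S$. This is \cite[Theorem 1.4]{LMMR}.
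\item[(c)] If $S$ is flasque and $V$ is a smooth integral $k$-variety, then $H^1(V,S)\to H^1(k(V),S)$ is surjective \cite[Theorem 2.2]{CTS}.
\end{enumerate}
Passing to a 2-closure does not change $\Gamma$ and cannot increase $\ed_k(S)$. Thus (a) and (b) give
\begin{equation}\label{eq:lower}
 \ed_k(\xi)\ge e(\widehat S\otimes\Z_2).
\end{equation}

\begin{lemma}\label{lem:classes}
If $S$ is flasque, every element of $H^1(K,S)$ has the form $c_K+\varphi_*\xi$, with $c\in H^1(k,S)$ and $\varphi\in\End_k(S)$.
\end{lemma}
\begin{proof}
By (c) it is enough to describe $H^1(T,S)$. We have $\Pic(T_{k_s})=0$, and every morphism $T_{k_s}\to S_{k_s}$ is uniquely the product of a constant and a homomorphism. The Hochschild--Serre spectral sequence therefore gives
\[
 H^1(T,S)=H^1(k,S)\oplus H^1\bigl(k,\Hom(T_{k_s},S_{k_s})\bigr).
\]
The second summand is $\Ext^1_\Gamma(\widehat S,\widehat T)$, and its elements are the torsors underlying extensions of $T$ by $S$. In the exact sequence
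\[
 \End_\Gamma(\widehat S)\longrightarrow\Ext^1_\Gamma(\widehat S,\widehat T)\longrightarrow\Ext^1_\Gamma(\widehat S,\widehat R)
\]
the last group is zero, because $S$ is flasque. Hence every extension is the pushout of \eqref{eq:resolution} along an endomorphism of $S$.
\end{proof}

\begin{proposition}\label{prop:sums}
Suppose that $S$ is flasque and that $Y=\widehat S\otimes\Z_2$ is indecomposable, with $e(Y)>0$. Let $c\in H^1(k,S)$. Then $\xi+c_K$ is not a sum of elements of $H^1(K,S)$ of essential dimension less than $e(Y)$.
\end{proposition}
\begin{proof}
The ring $\End_k(S)\otimes\Z_2$ is opposite to $\End_\Gamma(Y)$. It is local, since $Y$ is indecomposable and $\Z_2$ is complete. Its quotient
\[
 \mathcal E=\End_k(S)/|\Gamma|\End_k(S)
\]
is a finite local ring acting on the functor $H^1(-,S)$.

Suppose that $\xi+c_K=\sum_i\eta_i$ with $\ed_k(\eta_i)<e(Y)$. By Lemma~\ref{lem:classes}, write $\eta_i=(c_i)_K+\varphi_i\xi$ with $\varphi_i\in\mathcal E$. If $\varphi_i$ were a unit, the morphism of functors $\eta\mapsto\varphi_i^{-1}(\eta-c_i)$ would send $\eta_i$ to $\xi$. This contradicts \eqref{eq:lower}. Hence every $\varphi_i$ lies in the maximal ideal of $\mathcal E$, and $\varphi=\sum_i\varphi_i$ is nilpotent.

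Now $(1-\varphi)\xi$ comes from $H^1(k,S)$, and $1-\varphi$ is a unit. So $\xi$ comes from $H^1(k,S)$ and has essential dimension zero. This again contradicts \eqref{eq:lower}.
\end{proof}

\section{Descent and a lattice criterion}\label{sec:criterion}
Let $L$ be an \'etale $k$-algebra of dimension $N$. Essential dimensions of Brauer classes are taken in the functor $F\mapsto\Br_2(L_F/F)$. Thus a descended class must have exponent at most two and must be split by $L$. For a power of two $m\ge2$ put
\[
 D(m,N)=(m-1)(N-m-1)+\frac m2-1=(m-1)N-m^2+\frac m2 .
\]
The following estimate counts configurations of points in projective space. For $m=2$ the parameter space is a twisted form of $M_{0,N}$; compare \cite{FR}.

\begin{lemma}\label{lem:descent}
Let $F/k$ be an extension with $F$ infinite, and suppose that $m<N$. If $\alpha\in\Br_2(L_F/F)$ has index at most $m$, then $\ed_k(\alpha)\le D(m,N)$.
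\end{lemma}
\begin{proof}
The group $\PGL_m$ acts on $V=\Res_{L/k}\mathbb P^{m-1}_L$. Over $k_s$ this is the diagonal action on $N$-tuples of points. Let $V^\circ$ be the open subset on which any $m$ of the points are linearly independent. Over $k_s$, a unique projective transformation moves the first $m+1$ points of such a tuple to the standard frame. By Galois descent there is therefore a $\PGL_m$-torsor $V^\circ\to Z$ over a $k$-variety $Z$ of dimension
\[
 N(m-1)-(m^2-1)=(m-1)(N-m-1).
\]

The index of $\alpha$ is a power of two, so $\alpha$ is represented by an algebra $A$ of degree $m$. Let $P$ be its $\PGL_m$-torsor. The twist of $V_F$ by $P$ is $\Res_{L_F/F}\SB(A)_{L_F}$. This variety is rational, since $L_F$ splits $A$. As $F$ is infinite, the twist of $V^\circ_F$ has an $F$-point. Equivalently, $P$ is the fibre of $V^\circ\to Z$ at an $F$-point of $Z$.

Let $F_1\subseteq F$ be the residue field of the underlying point of $Z$, and let $A_1$ be the $F_1$-algebra corresponding to the fibre there. Then $A_1\otimes_{F_1}F\simeq A$. The twist of $V^\circ_{F_1}$ by this fibre has a tautological point, so $L_{F_1}$ splits $A_1$.

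It remains to kill $2[A_1]$. Its index divides $m$. It also divides $m(m-1)/2$, the degree of $\lambda^2A_1$ \cite[Section 3.A]{KMRT}. Hence it divides $m/2$. The Severi--Brauer variety of the division algebra in the class $2[A_1]$ thus has dimension at most $m/2-1$. It has an $F$-point because $2\alpha=0$. Let $F_0\subseteq F$ be the residue field of this point. Then $[A_1]_{F_0}$ belongs to $\Br_2(L_{F_0}/F_0)$ and restricts to $\alpha$, and $\operatorname{tr.deg}_kF_0\le D(m,N)$.
\end{proof}

Assume now that $L$ is split by a Galois extension $\widetilde L/k$ whose group $\Gamma$ is an elementary abelian 2-group. Let $X$ be the $\Gamma$-set of $k$-homomorphisms $L\to k_s$. The torus
\[
 U=(\Res_{L/k}\Gm)/\mu_2
\]
has character lattice $\widehat U=\{f\in\Z^X:\sum_xf(x)\text{ is even}\}$. Hilbert 90 gives an isomorphism of functors
\begin{equation}\label{eq:U}
 H^1(F,U)\simeq\Br_2(L_F/F).
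\end{equation}

We embed $U$ in an explicit flasque torus. Write $\one_B$ for the characteristic function of a set $B$ and $\delta_x$ for that of a point, and put
\[
 M=\F_2^X/\F_2\one_X .
\]
For $f\in\widehat U$ and $c\in M$, the sum $\langle f,c\rangle=\sum_xf(x)c(x)\in\F_2$ is well defined.

Let $H\subseteq\Gamma$ be a subgroup and $c\in M^H$. For a function $\tilde c$ representing $c$, the formula
\[
 h\tilde c=\tilde c+\psi_c(h)\one_X
\]
defines a homomorphism $\psi_c:H\to\F_2$. It is additive in $c$, and it is zero exactly when $\tilde c$ is $H$-invariant. It vanishes on every element of $H$ that fixes a point of $X$. Call a $\Gamma$-stable subset $C\subseteq M$ \emph{admissible} if, for every $H$ and every $c\in M^H$, the homomorphism $\psi_c$ is a sum of homomorphisms $\psi_{c'}$ with $c'\in C^H$. For such a subset let $S$ be the torus with character lattice
\begin{equation}\label{eq:lattice}
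 \widehat S=\{(f,y)\in\widehat U\oplus\Z^C:\ y(c)\equiv\langle f,c\rangle\pmod2\text{ for all }c\in C\}.
\end{equation}

\begin{lemma}\label{lem:flasque}
The torus $S$ is flasque. There is a homomorphism $U\to S$ inducing a surjection $H^1(F,U)\to H^1(F,S)$ for every extension $F/k$.
\end{lemma}
\begin{proof}
The projection $\widehat S\to\widehat U$ is surjective, and its kernel $2\Z^C$ is a permutation lattice. Hence $U$ is a subtorus of $S$ with quasi-trivial quotient. This proves the second assertion.

Let $P=\Z^X\oplus\Z^C$, with its standard bilinear form. Let $\Lambda$ be the kernel of the surjection $P\to M$ sending $\delta_x$ to its class and $\delta_c$ to $c$. Both $\Lambda$ and $\widehat S$ contain $2P$, and by \eqref{eq:lattice} their images in $P/2P$ are orthogonal complements. One half of the standard form therefore identifies $\Lambda$ with the dual of $\widehat S$. Since $H^1(H,P)=0$, we have
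\[
 H^1(H,\Lambda)=\operatorname{coker}(P^H\to M^H).
\]
By admissibility, every element of $M^H$ is a sum of elements of $C^H$ and the class of an $H$-invariant function. All these lift to $P^H$, so the cokernel is zero.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $C$ be admissible, and let $m$ be a power of two with $2\le m<N$. Suppose that $\widehat S\otimes\Z_2$ has an indecomposable direct summand $Y_1$ with
\[
 e(Y_1)>D(m,N).
\]
Then there are a $k$-torus $T$ and a class $\alpha\in\Br_2(L_{k(T)}/k(T))$ with the following property. Let $k_1/k$ be any extension linearly disjoint from $\widetilde L$, let $\beta\in\Br_2(L_{k_1}/k_1)$, and put $K_1=k_1(T)$. Then $\alpha_{K_1}+\beta_{K_1}$ is not a sum of elements of $\Br_2(L_{K_1}/K_1)$ of index at most $m$.
\end{proposition}
\begin{proof}
The characters of $\Gamma$ take values in $\{\pm1\}$, so $Y_1\otimes\Q_2$ has a $\Gamma$-stable $\Q$-form. This form is dense, and hence contains a $\Z_2$-basis of $Y_1$. The $\Gamma$-lattice generated by that basis is the character lattice of a torus $S_1$ with $\widehat S_1\otimes\Z_2=Y_1$. The cohomology of a lattice for a 2-group depends only on its 2-adic completion in positive degrees. Hence $S_1$ is flasque by Lemma~\ref{lem:flasque}.

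Formation of $\Hom_\Gamma$ between lattices commutes with tensoring by $\Z_2$. Approximating the inclusion and the projection of $Y_1$, we obtain homomorphisms $\pi:S\to S_1$ and $\iota:S_1\to S$ with $\pi\iota\equiv1$ modulo $|\Gamma|\End_k(S_1)$. Thus $\pi_*\iota_*$ is the identity of $H^1(-,S_1)$. Together with \eqref{eq:U} and Lemma~\ref{lem:flasque}, this gives a surjective morphism of functors to abelian groups
\[
 \theta:\Br_2(L_F/F)\longrightarrow H^1(F,S_1).
\]

Choose a sequence \eqref{eq:resolution} for $S_1$, with quotient $T$ and generic class $\xi$. Choose $\alpha$ with $\theta(\alpha)=\xi$. Over $k_1$ the Galois group and all the lattices are unchanged, and $\xi_{K_1}$ is the generic class of the extended sequence. Since $e(Y_1)>D(m,N)\ge0$, the torus $T$ has positive dimension, so $K_1$ is infinite.

Suppose that $\alpha_{K_1}+\beta_{K_1}$ is a sum of elements of index at most $m$. Apply Lemma~\ref{lem:descent} over $k_1$, and then $\theta$. We obtain an expression of $\xi_{K_1}+\theta(\beta)_{K_1}$ as a sum of classes of essential dimension at most $D(m,N)$ over $k_1$. This contradicts Proposition~\ref{prop:sums}.
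\end{proof}

\section{Two multiquadratic extensions}\label{sec:two}
Let $L_1,L_2$ be linearly disjoint multiquadratic extensions of $k$, both of degree $m\ge4$. We apply the criterion to the \'etale algebra $L_1\times L_2$. Here $\Gamma=A_1\times A_2$, where $A_i$ is an $\F_2$-vector space of cardinality $m$. We identify $X$ with $X_1\sqcup X_2$, where $X_i=A_i$ and $\Gamma$ acts on $X_i$ by translation through its $i$-th projection.

Call a character of $\Gamma$ \emph{mixed} if it is nontrivial on both factors. It then has the form
\[
 \chi(g_1,g_2)=(-1)^{\ell_1(g_1)+\ell_2(g_2)}
\]
with nonzero linear forms $\ell_i:A_i\to\F_2$. Let $c_\chi\in M$ be the class of the function equal to $\ell_i$ on $X_i$. Its stabiliser is $\ker\chi$, and its orbit is
\[
 C_\chi=\{c_\chi,\ c_\chi+\one_{X_1}\}.
\]
Let $C$ be the union of these $(m-1)^2$ disjoint orbits.

The set $C$ is admissible. Indeed, let $c\in M^H$ with $\psi_c\ne0$. Elements of $A_2$ fix $X_1$ pointwise and elements of $A_1$ fix $X_2$ pointwise. So $\psi_c$ vanishes on $H\cap A_1$ and on $H\cap A_2$, and it factors through both projections of $H$. Hence there are nonzero linear forms $\ell_1,\ell_2$ with
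\[
 \psi_c(h)=\ell_1(h_1)=\ell_2(h_2)\qquad\text{for all }h=(h_1,h_2)\in H.
\]
For the corresponding character $\chi$, the element $c_\chi$ is fixed by $H$ and $\psi_{c_\chi}=\psi_c$.

\begin{proposition}\label{prop:two}
For this choice of $C$, the lattice $Y=\widehat S\otimes\Z_2$ has an indecomposable direct summand $Y_1$ with $e(Y_1)\ge(m-1)^2$.
\end{proposition}
\begin{proof}
For a $\Z_2[\Gamma]$-lattice $Y'$, write $\overline{Y'}$ for the coinvariants of $Y'/2Y'$. We first record three properties of $\overline Y$.

\emph{Step 1: a functional detecting free orbits.} Define a $\Gamma$-invariant map
\[
 \lambda:Y\longrightarrow\F_2,\qquad \lambda(f,y)=\sum_{x\in X_1}f(x)\equiv\sum_{x\in X_2}f(x)\pmod2.
\]
It is nonzero, because $\widehat S\to\widehat U$ is surjective. A nonidentity element of $\Gamma$ acts without fixed points on $X_1$ or on $X_2$. If it fixes $f$, the sum of $f$ over that set is even. Hence every element with $\lambda\ne0$ has trivial stabiliser.

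\emph{Step 2: independent classes.} For mixed $\chi$ put $z_\chi=(0,2\delta_{c_\chi})\in Y$ and
\[
 t_\chi(f,y)=\frac12\Bigl(\sum_{x\in X_1}f(x)+\sum_{c\in C_\chi}y(c)\Bigr).
\]
The two elements of $C_\chi$ have sum $\one_{X_1}$, so \eqref{eq:lattice} shows that $t_\chi$ takes values in $\Z_2$. It is $\Gamma$-invariant. Also $t_\chi(z_{\chi'})$ is one if $\chi=\chi'$ and zero otherwise. Hence the classes of the $z_\chi$ in $\overline Y$ are linearly independent. They lie in the kernel of $\lambda$.

\emph{Step 3: invariant elements vanish in $\overline Y$.} Every element of $C$ is represented by a function equal to one at exactly $m/2$ points of each $X_i$, and $m/2$ is even. It follows that $Y^\Gamma$ is spanned by the elements $(\one_{X_i},0)$ and $(0,2\cdot\one_{C_\chi})$. The latter is the sum of the two conjugates of $z_\chi$, so it vanishes in $\overline Y$.

Choose $0\ne\sigma\in A_1$ and a complement $B$ to $\langle\sigma\rangle$ in $A_1$. Define $y$ on each $C_\chi$ to be the constant $\ell_1(\sigma)\in\{0,1\}$. With $0$ and $\sigma$ regarded as points of $X_1$, the element $z=(\delta_0+\delta_\sigma,y)$ belongs to $Y$, and
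\[
 \sum_{b\in B}bz=\bigl(\one_{X_1},\tfrac m2\,y\bigr).
\]
The left side vanishes in $\overline Y$, since $|B|=m/2$ is even. The element $(0,\frac m2y)$ is a combination of the $(0,2\cdot\one_{C_\chi})$, so it vanishes too. Hence $(\one_{X_1},0)$ vanishes in $\overline Y$, and likewise $(\one_{X_2},0)$.

\emph{Step 4: the count.} Write $Y=Y_1\oplus Y_2$, with $Y_1$ indecomposable and $\lambda(Y_1)\ne0$. In
\[
 Y\otimes\Q_2=\Q_2^X\oplus\Q_2^C
\]
every nontrivial character of $\Gamma$ occurs once. Exactly $2(m-1)$ of them are not mixed. Let $j$ be the number of mixed characters occurring in $Y_1$, and put $g=\dim_{\F_2}\overline{Y_1}$.

The element $z_\chi$ involves only the trivial character and $\chi$. If $\chi$ occurs in $Y_1$, the component of $z_\chi$ in $Y_2$ is therefore invariant. By Step~3 the class of $z_\chi$ then lies in $\overline{Y_1}$. Since $\lambda$ is nonzero on $\overline{Y_1}$, Step~2 gives $g\ge j+1$. The multiplicity of the trivial character in $Y_1$ is the rank of its coinvariants, which is at most $g$. Hence
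\[
 \rank Y_1\le g+j+2(m-1)\le2g+2m-3.
\]

Consider a $\Gamma$-set mapping equivariantly onto a spanning subset of $Y_1$. Each orbit determines one element of $\overline{Y_1}$, and we may select $g$ orbits giving a basis. By Step~3 none of them is a single point. On at least one of them $\lambda$ is nonzero, and by Step~1 that orbit has $m^2$ elements. Thus $\rho(Y_1)\ge m^2+2(g-1)$. Subtracting the bound for the rank gives $e(Y_1)\ge m^2-2m+1$.
\end{proof}

The next lemma transfers the information from Brauer classes to quadratic forms.

\begin{lemma}\label{lem:pfister}
Let $L$ be an \'etale $F$-algebra. Suppose that $q\in I^2F$ belongs to the ideal generated by the Pfister forms in $W(L/F)$. Then $e_2(q)$ is a sum of quaternion classes split by $L$.
\end{lemma}
\begin{proof}
The form $q$ is a sum of scalar multiples of Pfister forms in $W(L/F)$. A form $\pf d$ lies in this kernel exactly when $d$ is a square in $L$. In $W(F)$ we have
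\[
 \langle x\rangle\pf d=\pf d-\pf{x,d},\qquad
 \pf d+\pf{d'}=\pf{dd'}+\pf{d,d'}.
\]
Hence $q\equiv\pf d+\sum_i\pi_i\pmod{I^3F}$, where $d\in F^\times$ and the $\pi_i$ are two-fold Pfister forms in $W(L/F)$. Since $q\in I^2F$, the element $d$ is a square in $F$. Therefore $e_2(q)=\sum_ie_2(\pi_i)$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $L$ be an \'etale $k$-algebra. Suppose that there is a finite separable field extension $E/k$ with
\[
 L_E\simeq L_1^{\,r}\times L_2^{\,s},\qquad r,s\ge1,
\]
where $L_1,L_2$ are linearly disjoint multiquadratic extensions of $E$ of degree $m\ge4$. Then there is a $k$-torus whose function field $F$ has the following properties.
\begin{enumerate}
\item The group $\Br_2(L_F/F)$ is not generated by its elements of index less than $m$.
\item If $m=4$, the ideal $W(L_F/F)$ is not a Pfister ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
Over any field containing $E$, a Brauer class is split by $L$ if and only if it is split by $L_1\times L_2$. The same holds for hyperbolicity of quadratic forms. We have
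\[
 D(m/2,2m)=\frac{3m^2-7m}{4}<(m-1)^2 .
\]
By Proposition~\ref{prop:two}, we may apply Proposition~\ref{prop:criterion} to the $E$-algebra $L_1\times L_2$, with index bound $m/2$. Let $T$ be the resulting $E$-torus and $\alpha$ the resulting class over $E(T)$.

Put $F=k(\Res_{E/k}T)$ and $K_1=E\otimes_kF$. Regard $E\otimes_kE$ as an algebra over its second factor, and write it as $E\times E'$ by splitting off the multiplication map. Then
\[
 (\Res_{E/k}T)_E=T\times T',\qquad T'=\Res_{E'/E}(T_{E'}),
\]
where $T_{E'}$ is formed using the first factor of $E\otimes_kE$. Thus $K_1=k_1(T)$, where $k_1=E(T')$ is a regular extension of $E$. Define
\[
 \gamma=\cor_{K_1/F}(\alpha_{K_1}).
\]
Corestriction commutes with base change by $L$, so $\gamma\in\Br_2(L_F/F)$.

We compute $\gamma_{K_1}$ from the decomposition $K_1\otimes_FK_1=K_1\times(E'\otimes_EK_1)$. The first factor contributes $\alpha_{K_1}$. On the second factor the embedding of $E(T)$ is induced by the adjunction morphism $T'_{E'}\to T$, so it factors through $E'\otimes_Ek_1$. Let $\beta$ be the corestriction to $k_1$ of the pullback of $\alpha$ to $E'\otimes_Ek_1$. Then $\beta\in\Br_2(L_{k_1}/k_1)$ and
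\[
 \gamma_{K_1}=\alpha_{K_1}+\beta_{K_1}.
\]
The index does not increase under scalar extension. By Proposition~\ref{prop:criterion}, the class $\gamma$ is therefore not a sum of elements of $\Br_2(L_F/F)$ of index at most $m/2$. This proves (1).

Suppose that $m=4$. Since $\alpha$ is split by $L_1$, it has index at most four and exponent at most two. By Albert's theorem it is the class of a biquaternion algebra. An Albert form $q_0$ of this algebra lies in $I^2E(T)$ and has Clifford invariant $\alpha$. It is hyperbolic over every field that splits $\alpha$; see \cite[Section 16.A]{KMRT} for these facts. In particular, $q_0$ is hyperbolic over $L_{E(T)}$.

Let $q$ be the Scharlau transfer of $(q_0)_{K_1}$ along a nonzero linear form $K_1\to F$. Transfer commutes with base change, so $q\in W(L_F/F)$. Transfer also preserves $I^2$ and induces corestriction on Clifford invariants \cite{Arason}. Hence $q\in I^2F$ and $e_2(q)=\gamma$. Since $\gamma$ is not a sum of quaternion classes split by $L_F$, Lemma~\ref{lem:pfister} proves (2).
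\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:witt} and~\ref{thm:brauer}]
Let $m\ge4$ be a power of two and a proper divisor of $N$. Let $\Gamma=A_1\times A_2$ act on the disjoint union of $N/m-1$ copies of $X_1$ and one copy of $X_2$. The action is faithful. It is by even permutations, since a nontrivial translation of $X_i$ is a product of $m/2$ transpositions. Thus $\Gamma$ is a subgroup of the alternating group of degree $N$.

Let $E$ be the fixed field of $\Gamma$ in the normal closure of $L/k$. The hypothesis of Theorem~\ref{thm:general} holds with $r=N/m-1$ and $s=1$. This proves Theorem~\ref{thm:brauer}. The case $m=4$ proves the first assertion of Theorem~\ref{thm:witt}. For the second assertion take $E=K$. Then
\[
 L_E\simeq K(\sqrt a,\sqrt b)\times K\bigl(\sqrt{\bar a},\sqrt{\bar b}\bigr),
\]
where the bar denotes conjugation, and the two factors are linearly disjoint by assumption.
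\end{proof}

\begin{corollary}\label{cor:intersection}
Let $a,b,c,d\in k^\times$ have independent square classes. Over the function field $F$ of a suitable $k$-torus, the intersection
\[
 \bigl(\pf aW(F)+\pf bW(F)\bigr)\cap\bigl(\pf cW(F)+\pf dW(F)\bigr)
\]
is not a Pfister ideal.
\end{corollary}
\begin{proof}
By \cite{ELW77}, the two ideals are the Witt kernels of $F(\sqrt a,\sqrt b)$ and $F(\sqrt c,\sqrt d)$. Apply Theorem~\ref{thm:general} to $L=k(\sqrt a,\sqrt b)\times k(\sqrt c,\sqrt d)$, with $E=k$.
\end{proof}

\section{A single multiquadratic extension}\label{sec:multi}
Let $L/k$ be multiquadratic of degree $2^n$, with $n\ge3$. We identify both $\Gamma$ and $X$ with $\F_2^n$, acting by translation. Let $C\subset M$ consist of the classes of the $n$ coordinate functions $\ell_1,\ldots,\ell_n$. These classes are fixed by $\Gamma$, and $\psi_{\ell_i}=\ell_i$. Every homomorphism from a subgroup of $\Gamma$ to $\F_2$ extends to $\Gamma$, so $C$ is admissible. The lattice \eqref{eq:lattice} becomes
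\[
 \widehat S=\Bigl\{(f,y)\in\Z^\Gamma\oplus\Z^n:\ \sum_gf(g)\text{ is even},\ \ y\bmod2=\sum_gf(g)\,g\ \text{ in }\F_2^n\Bigr\}.
\]
Put $Y=\widehat S\otimes\Z_2$. It has rank $2^n+n$, and every nontrivial character of $\Gamma$ occurs once in $Y\otimes\Q_2$. The next proof uses the classical argument with shortest vectors for orthogonal decompositions of lattices; compare \cite{Kneser}.

\begin{lemma}\label{lem:indecomposable}
In any decomposition $Y=Y_1\oplus Y_2$, all nontrivial characters occur in the same summand.
\end{lemma}
\begin{proof}
Consider the lattice
\[
 \Lambda_0=\Bigl\{f\in\Z^\Gamma:\ \sum_gf(g)=0,\ \ \sum_gf(g)\,g=0\text{ in }\F_2^n\Bigr\}
\]
with the norm $\|f\|^2=\sum_gf(g)^2$. This norm is even on $\Lambda_0$. A vector of norm two with sum zero is $\delta_g-\delta_h$ with $g\ne h$, and it does not belong to $\Lambda_0$. So every nonzero vector of $\Lambda_0$ has norm at least four.

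Let $\varepsilon\in\Z[\frac12][\Gamma]$ be the sum of the idempotents of the nontrivial characters occurring in $Y_1$. It is an orthogonal projection of $\Q^\Gamma$. For $f\in\Lambda_0$, the element $(f,0)\in Y$ has no component on the trivial character. Its projection to $Y_1$ is therefore $(\varepsilon f,0)$. The entries of $\varepsilon f$ lie in $\Z[\frac12]\cap\Z_2=\Z$, and it follows that $\varepsilon f\in\Lambda_0$. Since
\[
 \|f\|^2=\|\varepsilon f\|^2+\|f-\varepsilon f\|^2,
\]
a vector $f\in\Lambda_0$ of norm four satisfies $\varepsilon f=f$ or $\varepsilon f=0$.

Let $\chi,\chi'$ be distinct nontrivial characters. As $n\ge3$, there is $\sigma\ne0$ with $\chi(\sigma)=\chi'(\sigma)=1$. There is also $\tau$ with $\chi(\tau)=\chi'(\tau)=-1$. The vector
\[
 f=\delta_0+\delta_\sigma-\delta_\tau-\delta_{\sigma+\tau}
\]
belongs to $\Lambda_0$ and has norm four. Its inner products with $\chi$ and with $\chi'$ are both equal to four. Hence $\chi$ and $\chi'$ occur in the same summand.
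\end{proof}

\begin{proposition}\label{prop:multi}
The lattice $Y$ has an indecomposable direct summand $Y_1$ with
\[
 e(Y_1)\ge(n-1)2^{n-1}-n.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:indecomposable}, we can write $Y=Y_1\oplus Y_2$ with $Y_1$ indecomposable and $\Gamma$ acting trivially on $Y_2$. Consider the $\Gamma$-invariant map
\[
 \lambda:Y\longrightarrow\F_2^n\oplus\F_2,\qquad
 \lambda(f,y)=\Bigl(y,\ \tfrac12\sum_gf(g)\Bigr)\bmod2.
\]
Let $\sigma_1,\ldots,\sigma_n$ be the standard basis of $\F_2^n$, and let $u_1,\ldots,u_n$ be that of $\Z^n$. The elements $(2\delta_0,0)$ and $(\delta_0+\delta_{\sigma_i},u_i)$ have images $(0,1)$ and $(\sigma_i,1)$. Hence $\lambda$ is surjective.

Suppose that $(f,y)$ is fixed by a subgroup $H$ of order at least four. Then $f$ is constant on the cosets of $H$, so $\sum_gf(g)$ is divisible by four. The elements of each coset have sum zero in $\F_2^n$, so $y$ is even. Thus $\lambda(f,y)=0$.

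In particular $\lambda(Y_2)=0$, and $\lambda$ is surjective on $Y_1$. A $\Gamma$-set mapping equivariantly onto a spanning subset of $Y_1$ must therefore have at least $n+1$ orbits on which $\lambda$ is nonzero. Each of these has stabiliser of order at most two. Hence $\rho(Y_1)\ge(n+1)2^{n-1}$. Since $\rank Y_1\le2^n+n$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $m$ be the largest power of two not exceeding $n/2$. Since $n\ge4$, we have $m\ge2$, and
\[
 D(m,2^n)=(m-1)2^n-m^2+\frac m2\le(n-2)2^{n-1}-3<(n-1)2^{n-1}-n.
\]
Apply Propositions~\ref{prop:multi} and~\ref{prop:criterion}, with $k_1=k$ and $\beta=0$, and put $F=k(T)$. This gives a class in $\Br_2(L_F/F)$ which is not a sum of elements of index at most $n/2$. The last assertion follows because $\Dec(L_F/F)$ is generated by quaternion classes.
\end{proof}

\section{Sharpness}\label{sec:sharp}
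For quadratic and biquadratic extensions one has $\Br_2(L/F)=\Dec(L/F)$; see \cite{Tig81,ELTW}. The following fact is not new. It underlies Tignol's theorem \cite{Tig78} that an algebra of degree eight and exponent two is similar to a product of four quaternion algebras. We include the short proof.

\begin{proposition}\label{prop:three}
If $L/F$ is triquadratic, every class in $N_2(L/F)$ is represented by a quaternion algebra split by $L$.
\end{proposition}
\begin{proof}
Write $L=F(\sqrt a,\sqrt b,\sqrt c)$ and $K=F(\sqrt c)$, and let $\alpha\in\Br_2(L/F)$. Since $L/K$ is biquadratic,
\[
 \alpha_K=(a,u)+(b,v)\qquad\text{with }u,v\in K^\times.
\]
Adding elements of $\Dec(L/F)$ to $\alpha$ allows us to multiply $u$ and $v$ by arbitrary elements of $F^\times$.

If one of $u,v,u/v$ lies in $F$, we may arrange that $u=1$, $v=1$ or $u=v$. Then $\alpha_K$ is a single symbol. Otherwise $u,v$ form a basis of $K$ over $F$, in which both coordinates of $a$ are nonzero. We may then arrange that $v-u=a$. The Albert form
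\[
 \langle a,u,-au,-b,-v,bv\rangle
\]
is now isotropic. So in either case $\alpha_K$ has index at most two.

The corestriction of $\alpha_K$ is $2\alpha=0$. By Albert's descent theorem \cite[(2.22)]{KMRT}, there is a quaternion algebra $Q$ over $F$ with $[Q]_K=\alpha_K$. The difference $\alpha-[Q]$ is split by $K$, so it lies in $\Dec(L/F)$. In particular $L$ splits $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
If $4\nmid N$, every element of $\Br_2(L/F)$ has index at most two. If $N=4$, every element is the Clifford invariant of an Albert form in $W(L/F)$. This kernel is a Pfister ideal by \cite{Siv10}, so Lemma~\ref{lem:pfister} applies. In the remaining degrees, apply Theorem~\ref{thm:brauer} with $m=4$ to an extension of $\Q$ whose normal closure has group $S_N$. This proves (1).

Assertion (2) follows from the equality $\Br_2(L/F)=\Dec(L/F)$ in degree at most four, Proposition~\ref{prop:three} and Theorem~\ref{thm:multi}.
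\end{proof}

\begin{remark}
The two estimates meet exactly at the threshold. For $n=3$, the lower bound in Proposition~\ref{prop:multi} is five, and $D(2,8)=5$. For $n=4$, the corresponding numbers are twenty and thirteen.
\end{remark}

\begin{remark}\label{rem:open}
By Merkurjev's theorem, the Brauer kernel is the kernel of $K_2(F)/2\to K_2(L)/2$. Theorem~\ref{thm:multi} therefore gives multiquadratic extensions of every degree $2^n\ge16$ for which this kernel is not generated by symbols. We have not proved the analogous assertion for their Witt kernels. By Lemma~\ref{lem:pfister} it would follow if $e_2:W(L/F)\cap I^2F\to\Br_2(L/F)$ were surjective. In Theorem~\ref{thm:general} the required form was obtained from an Albert form, and we have no substitute in higher index. The method also gives no information on Witt kernels of triquadratic extensions or of extensions of degree congruent to two modulo four, since there the Brauer kernel is generated by quaternion algebras.
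\end{remark}

\end{document}
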